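\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{(a)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Hodge--Riemann relations for Schur classes by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Zheng that the Schur classes
of an ample vector bundle have the hard Lefschetz and Hodge--Riemann
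properties in every bidegree $(p,q)$ with $H^{p-2,q-2}=0$. When the bundle is
twisted by $t$ times an ample class, the self-pairing of the primitive part
of a cohomology class is a nonnegative, nondecreasing, rational function of
$t$. It therefore vanishes everywhere or nowhere. From Hodge theory we use
only the classical theorems for a single ample class.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d=p+q+k$. A
class $\gamma\in H^{k,k}(X,\R)$ defines a Hermitian form
\[
\langle\alpha,\beta\rangle_\gamma
=(\sqrt{-1})^{q-p}(-1)^{\frac{(p+q)(p+q+1)}{2}}\int_X\alpha\bar\beta\gamma
\]
on $H^{p,q}(X)$. When $\gamma=h^k$ with $h\in N^1(X)_\R$ ample, this form is
nondegenerate, and it is positive definite on the classes annihilated by
$h^{k+1}$. These are the classical hard Lefschetz theorem and Hodge--Riemann
relations \cite[Chapter~6]{Voisin}.

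The purpose of this note is to give a short proof of their extension, due to
Lu and Zheng, to the Schur classes
$s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))_{1\le i,j\le n}$ of an ample vector
bundle $E$. Here $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ is a partition.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{t.main}
Let $X$ be a smooth complex projective variety of dimension $d$, carrying an
ample vector bundle $E$ of rank $e$ and an ample line bundle $L$, and put
$h=c_1(L)$. Suppose that the integers $p,q$ and the partition $\lambda$
satisfy
\[
p+q+\lvert\lambda\rvert=d,\qquad \lambda_1\le e,\qquad H^{p-2,q-2}(X)=0.
\]
Write $P^{p,q}=\{\alpha\in H^{p,q}(X)\mid \alpha\, s_\lambda(E)\,h=0\}$.
\begin{enumerate}
\item (Hard Lefschetz) Multiplication by $s_\lambda(E)$ is an isomorphism
  from $H^{p,q}(X)$ to $H^{d-q,d-p}(X)$.
\item (Lefschetz decomposition) $H^{p,q}(X)=hH^{p-1,q-1}(X)\oplus P^{p,q}$.
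\item (Hodge--Riemann relations) The form $\langle-,-\rangle_{s_\lambda(E)}$
  is negative definite on the first summand and positive definite on the
  second.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Fulton and Lazarsfeld \cite[Theorem I]{FL} treated bidegree $(0,0)$,
  and Ross and Toma \cite[Theorem 1.1]{RT} treated bidegree $(1,1)$. Our
  proof covers these bidegrees and uses neither theorem.
\item Without the vanishing hypothesis the statement is false
  \cite[Example 9.2]{RT}.
\item Larson and Stapledon \cite[Theorem 1.1]{LS} obtain inequalities for
  Schur classes of nef bundles in all bidegrees $(p,p)$, on classes that
  satisfy a system of primitivity equations. Their proof uses results of
  Kashiwara--Kawai and Cattani--Kaplan--Schmid. Li and Zheng \cite{LiZ} and
  Li \cite{Li} study nef and filtered bundles in the setting of
  Hodge--Lefschetz modules. None of this theory is needed here.
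\end{enumerate}
\end{remark}

As in \cite{RT} and \cite{LZ}, the proof has two parts. The first is a bound
on the number of negative eigenvalues. This is a closed condition, valid for
nef bundles, and it follows from the argument of Bloch and Gieseker \cite{BG}
once $s_\lambda(E)$ is written as the push-forward of a top Chern class. In
\cite{FL,RT,RT2,LZ} one pushes forward from a singular determinantal locus.
We push forward from $X\times Y$, where $Y$ is the tower of projective
bundles of Kempf and Laksov \cite{KL}. Li \cite[Proposition 1.3]{Li} uses the
same device, with Bott--Samelson varieties, to get signature bounds for
Schubert classes. This part of our proof is thus a streamlining of known
arguments.

The second part, which carries most of the difficulty in \cite{RT} and
\cite{LZ}, is to pass from semidefinite to definite. The form $H_t$ attached
to $s_\lambda(E\langle th\rangle)$ is easily seen to be nondegenerate for all
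but finitely many $t$ (compare \cite[Remark 7.3]{RT2}), and one must show that
$t=0$ is not an exception. Lu and Zheng, extending \cite[Section 3]{RT3}, do
this by a descending induction through all the derivatives of a family of
forms on the cohomology of an auxiliary projective bundle
\cite[Corollary 4.21, Theorem 5.19]{LZ}.

Our contribution is to replace that induction by a monotonicity argument
(Proposition \ref{p.mono}). Let $\alpha_t$ be the $H_t$-primitive part of a
class $\alpha$, and put $f(t)=H_t(\alpha_t,\alpha_t)$. Since $E$ is ample, we
may let $t$ range over an interval $(-\epsilon,\infty)$. The eigenvalue bound
on $X$ gives $f\ge0$, and the same bound on $X\times\PP^1$ gives $f'\ge0$. If
$f(0)=0$, then $f$ vanishes on $(-\epsilon,0]$, and hence everywhere, because
$f$ is a rational function. Taking $t$ large, we find that $\alpha$ is a
multiple of $h$. The use of $X\times\PP^1$ comes from \cite[Theorem 3.2]{RT}.
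The function $f$ appears in \cite[Lemma 4.18]{LZ}, where it is used through
the vanishing of $f'$ at a zero of $f$. Differentiation along a twist also
underlies the strict case of \cite[Theorem 1.5]{Li}.

Section \ref{s.2} contains the push-forward formula, and Section \ref{s.3}
the eigenvalue bound. Section \ref{s.4} is devoted to the monotonicity
argument. Theorem \ref{t.main} is proved in Section \ref{s.5}.

\subsection*{Convention}
Varieties are smooth, connected and projective over $\C$. We omit pullbacks
along projections from the notation. We put $h^{p,q}(Z)=\dim H^{p,q}(Z)$,
which is zero if $\min(p,q)<0$. The \emph{index} $\ind H$ of a Hermitian form
$H$ is the largest dimension of a subspace on which $H$ is negative definite.

For a vector bundle $F$ on $Z$ with Chern roots $x_i$ and a class
$\delta\in N^1(Z)_\R$, the $\R$-twisted bundle $F\langle\delta\rangle$ has
Chern roots $x_i+\delta$. It is ample (resp.\ nef) if its \emph{tautological
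class} $c_1(\cO(1))+\delta$ is ample (resp.\ nef) on the bundle $\PP(F)$ of
one-dimensional quotients. Nefness is preserved by pullbacks, quotients, and
direct sums with a common twist, and twisting a nef bundle by an ample class
makes it ample. See \cite[Sections 6.2, 8.1.A]{Laz}.

\section{A push-forward formula}\label{s.2}

In this section, we express a Schur class in terms of a top Chern class. The
formula is a form of that of Kempf and Laksov \cite{KL}. We prove it by
extracting coefficients, as in \cite[Section 1]{DP}.

\begin{lemma}\label{l.push}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition with
$\lambda_1\le e$. There exist an iterated projective bundle $Y$ over a point,
of dimension $ne-\lvert\lambda\rvert$, and a globally generated vector bundle
$U$ of rank $n$ on $Y$, such that
\[
s_\lambda(F)=\pi_*c_{ne}(F\boxtimes U)
\]
for every $\R$-twisted bundle $F$ of rank $e$ on a variety $Z$. Here
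$\pi\colon Z\times Y\to Z$ is the projection.
\end{lemma}

\begin{proof}
Put $a_i=e+i-\lambda_i$, so that $a_i\ge i$ and
$\C^{a_1}\subset\dots\subset\C^{a_n}$. Let $Y_i$ be the variety of flags
$0=D_0\subset D_1\subset\dots\subset D_i$ with $\dim D_j=j$ and
$D_j\subseteq\C^{a_j}$. Then $Y_0$ is a point, and $Y_i\to Y_{i-1}$ is the
bundle of lines in $\C^{a_i}/D_{i-1}$, of relative dimension
$a_i-i=e-\lambda_i$. Take $Y=Y_n$ and $U=D_n^\vee$. The bundle $U$ is globally
generated, with Chern roots $y_i=-c_1(D_i/D_{i-1})$.

The total Segre class of $\C^{a_i}/D_{i-1}$ is
$c(D_{i-1})=\prod_{j<i}(1-y_j)$. The push-forward of $y_i^b$ to $Y_{i-1}$ is
its component of degree $b-(a_i-i)$ \cite[Sections 3.1, 3.2]{Fulton}, that is,
the coefficient of $T^{a_i-1}$ in $T^b\prod_{j<i}(T-y_j)$. We apply this for
$i=n,\dots,1$. For any polynomial $g$ with coefficients in the even
cohomology of $Z$, we find that $\pi_*g(y_1,\dots,y_n)$ is the coefficient of
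$\prod_iT_i^{a_i-1}$ in
\begin{equation}\label{e.coeff}
g(T_1,\dots,T_n)\prod_{j<i}(T_i-T_j)=g(T_1,\dots,T_n)\det(T_i^{j-1}).
\end{equation}
Now $c_{ne}(F\boxtimes U)=\prod_iQ(y_i)$, where $Q(T)=\sum_rc_r(F)T^{e-r}$.
For $g=\prod_iQ(T_i)$, the polynomial \eqref{e.coeff} is
$\det(T_i^{j-1}Q(T_i))$. Row $i$ involves only $T_i$, and the coefficient of
$T_i^{a_i-1}$ in its $j$-th entry is $c_{\lambda_i+j-i}(F)$. The push-forward
is therefore $\det(c_{\lambda_i+j-i}(F))$.
\end{proof}

\section{Index bounds}\label{s.3}

In this section, we bound the index of the forms defined by nef bundles,
first for top Chern classes and then for Schur classes.

\subsection{Top Chern classes}

The next proof combines the argument of \cite[Proposition 1.3]{BG} with the
deformation used in \cite[Proposition 3.1]{RT} and \cite[Theorem 5.1]{LZ}.

\begin{lemma}\label{l.top}
Let $G$ be a nef $\R$-twisted bundle of rank $N$ on a variety $Z$ of
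dimension $p+q+N$ with $H^{p-2,q-2}(Z)=0$. Then the form
$\langle-,-\rangle_{c_N(G)}$ on $H^{p,q}(Z)$ has index at most
$h^{p-1,q-1}(Z)$.
\end{lemma}

\begin{proof}
Let $\omega$ be an ample class. Since $H^{p-2,q-2}(Z)=0$, every class in
$H^{p-1,q-1}(Z)$ is primitive for $\omega$. By the classical theorems,
$\langle-,-\rangle_{\omega^N}$ is then nondegenerate of index $h^{p-1,q-1}(Z)$
on $H^{p,q}(Z)$. This settles the case $N=0$.

Let $N\ge1$ and $u>0$. The tautological class $\xi$ of
$G_u=G\langle u\omega\rangle$ is ample. The cohomology of $\PP(G)$ is free
over that of $Z$ with basis $1,\xi,\dots,\xi^{N-1}$, and
\[
\xi\eta=(-1)^{N-1}c_N(G_u),\qquad\text{where}\quad
\eta=\sum_{i=0}^{N-1}(-1)^ic_i(G_u)\xi^{N-1-i}.
\]
Suppose that $\alpha\in H^{p,q}(Z)$ satisfies $c_N(G_u)\alpha=0$. Then
$\eta\alpha$ is annihilated by $\xi$ and has degree $p+q+2N-2=\dim\PP(G)-1$.
Hard Lefschetz gives $\eta\alpha=0$, and the coefficient of $\xi^{N-1}$ gives
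$\alpha=0$. By Poincar\'e duality, $\langle-,-\rangle_{c_N(G_u)}$ is
nondegenerate for all $u>0$, so its index does not depend on $u$. This index
is $h^{p-1,q-1}(Z)$, because $u^{-N}c_N(G_u)\to\omega^N$ as $u\to\infty$.
Finally, a subspace that is negative definite for $u=0$ remains so for small
$u>0$.
\end{proof}

\subsection{Schur classes}

Suppose that $p+q\le\dim Z$ and $H^{p-2,q-2}(Z)=0$. By hard Lefschetz,
\begin{equation}\label{e.vanish}
H^{p-j,q-j}(Z)=0\quad\text{for all }j\ge2.
\end{equation}
An iterated projective bundle $Y$ over a point has cohomology only in
bidegrees $(i,i)$. For such a $Y$, the K\"unneth formula therefore gives
\begin{equation}\label{e.Kunneth}
H^{p-2,q-2}(Z\times Y)=0,\qquad h^{p-1,q-1}(Z\times Y)=h^{p-1,q-1}(Z).
\end{equation}

\begin{prop}\label{p.index}
Let $Z$ be a variety of dimension $p+q+\lvert\lambda\rvert+m$, where $m\ge0$,
with $H^{p-2,q-2}(Z)=0$. Let $L$ be a nef line bundle on $Z$ and put
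$h=c_1(L)$. Let $F$ be a vector bundle of rank $e\ge\lambda_1$, and let
$t>-1$ be a real number such that $F\langle th\rangle$ is nef. Then, for
$\gamma=s_\lambda(F\langle th\rangle)h^m$, the form
$\langle-,-\rangle_\gamma$ on $H^{p,q}(Z)$ has index at most
$h^{p-1,q-1}(Z)$.
\end{prop}

\begin{proof}
With $Y$ and $U$ as in Lemma \ref{l.push}, consider
\[
G=\bigl((F\boxtimes U)\oplus L^{\oplus m}\bigr)\langle th\rangle
\]
on $Z\times Y$. Its rank is $N=ne+m=\dim(Z\times Y)-p-q$. Since $U$ is
globally generated, $G$ is a quotient of a direct sum of pullbacks of the nef
bundles $F\langle th\rangle$ and $L\langle th\rangle$, so $G$ is nef. By
\eqref{e.Kunneth} and Lemma \ref{l.top}, the form $\langle-,-\rangle_{c_N(G)}$
on $H^{p,q}(Z\times Y)$ has index at most $h^{p-1,q-1}(Z)$. The same holds for
its restriction to $H^{p,q}(Z)$. This restriction is
$(1+t)^m\langle-,-\rangle_\gamma$, because $\pi_*c_N(G)=(1+t)^m\gamma$ by
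Lemma \ref{l.push}.
\end{proof}

\section{Hermitian forms and monotonicity}\label{s.4}

In this section, we show that two index bounds along a polynomial family of
Hermitian forms force definiteness. A prime denotes the derivative with
respect to $t$.

\begin{prop}\label{p.mono}
Let $V$ be a finite-dimensional complex vector space, $W\subseteq V$ a
subspace, and $I\subseteq\R$ an open interval. Let $H_t$ be a Hermitian form
on $V$ that depends polynomially on $t$ and is nondegenerate for at least one
$t\in I$. Let $B_t$ be the Hermitian form on $V\oplus W$ given by
\[
B_t\bigl((v,w),(v,w)\bigr)=H_t'(v,v)+2\re H_t(v,w).
\]
Assume that, for every $t\in I$,
\begin{enumerate}[(A)]
\item $H_t$ is negative definite on $W$;
\item $\ind H_t\le\dim W$;
\item $\ind B_t\le\dim W$.
\end{enumerate}
Then, for every $t\in I$, the form $H_t$ is positive definite on the
$H_t$-orthogonal complement $P_t$ of $W$.
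\end{prop}

\begin{proof}
By (A), we have $V=W\oplus P_t$. By (A) and (B), $H_t$ is positive
semidefinite on $P_t$.

We claim that $H_t'$ is also positive semidefinite on $P_t$ (compare
\cite[Lemma 4.15]{LZ}). Otherwise, choose $v\in P_t$ with $H_t'(v,v)=-1$. For
$c\in\C$, $w\in W$ and $u\in\R$, the vector $x=(cv+w,uw)$ satisfies
\begin{align*}
B_t(x,x)&=-\lvert c\rvert^2+2\re H_t'(cv,w)+H_t'(w,w)+2uH_t(w,w)\\
&\le-\tfrac12\lvert c\rvert^2+2\lvert H_t'(v,w)\rvert^2+H_t'(w,w)+2uH_t(w,w).
\end{align*}
By (A), for $u$ large enough, the last expression is a negative definite form
in $(c,w)\in\C\oplus W$. This contradicts (C) and proves the claim.

Now let $t_0\in I$ and $v\in P_{t_0}$ satisfy $H_{t_0}(v,v)=0$. We must show
that $v=0$. For $t\in I$, let $v_t$ be the projection of $v$ to $P_t$ along
$W$, and put
\[
f(t)=H_t(v_t,v_t)\ge0.
\]
By (A) and Cramer's rule, $v_t$ and $f(t)$ are rational functions of $t$
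without poles in $I$. Since $v_t-v\in W$ for all $t$, we have $v_t'\in W$.
Hence, by the claim,
\[
f'(t)=H_t'(v_t,v_t)+2\re H_t(v_t',v_t)=H_t'(v_t,v_t)\ge0.
\]
Thus $f$ is nonnegative and nondecreasing, and $f(t_0)=0$. It follows that
$f$ vanishes on the nonempty open interval $I\cap(-\infty,t_0)$. Being
rational, it vanishes on all of $I$.

Choose $t_1\in I$ such that $H_{t_1}$ is nondegenerate. On the orthogonal
summand $P_{t_1}$, this form is nondegenerate and positive semidefinite, hence
positive definite. So $f(t_1)=0$ gives $v_{t_1}=0$, and therefore
$v\in W\cap P_{t_0}=0$.
\end{proof}

\section{Hodge--Riemann relations}\label{s.5}

In this section, we prove Theorem \ref{t.main}. Let $X$, $d$, $E$, $L$, $h$ be
as in its statement, and let $\lambda$ be a partition with $\lambda_1\le e$.
Since ampleness is an open condition, there exists $0<\epsilon<1$ such that
$E\langle th\rangle$ is ample for all $t$ in $I=(-\epsilon,\infty)$. We allow
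an extra power of $h$, so that condition (A) can be obtained by induction.

\begin{theorem}\label{t.twist}
Suppose that $p+q+\lvert\lambda\rvert+m=d$, where $m\ge0$, and that
$H^{p-2,q-2}(X)=0$. Put $\gamma_t=s_\lambda(E\langle th\rangle)h^m$. For every
$t\in I$, the form $H_t=\langle-,-\rangle_{\gamma_t}$ on $V=H^{p,q}(X)$ is
negative definite on $W=hH^{p-1,q-1}(X)$ and positive definite on the
orthogonal complement of $W$.
\end{theorem}

\begin{proof}
We argue by induction on $\min(p,q)$, for all $m$ at once. If $\min(p,q)<0$,
then $V=0$. Otherwise we check the hypotheses of Proposition \ref{p.mono}.

Expanding $s_\lambda(x_1+\delta,\dots,x_e+\delta)$ in powers of $\delta$,
where the $x_i$ are the Chern roots of $E$, we write
\[
s_\lambda(E\langle\delta\rangle)
=\sum_{j=0}^{\lvert\lambda\rvert}\sigma_j\delta^j,
\qquad\text{so that}\qquad
\gamma_t=\sum_{j=0}^{\lvert\lambda\rvert}t^j\sigma_jh^{j+m}.
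\]
The number $\sigma_{\lvert\lambda\rvert}=s_\lambda(1,\dots,1)$ counts the
semistandard tableaux of shape conjugate to $\lambda$ with entries in
$\{1,\dots,e\}$ \cite[I, (3.5), (5.12)]{Mac}. It is positive, since that shape
has $\lambda_1\le e$ rows. The leading coefficient of $\gamma_t$ is thus a
positive multiple of $h^{d-p-q}$. By hard Lefschetz, $H_t$ is nondegenerate
for large $t$.

(A) By \eqref{e.vanish}, the induction hypothesis applies to $(p-1,q-1,m+2)$.
As $H^{p-2,q-2}(X)=0$, it says that $\langle-,-\rangle_{\gamma_th^2}$ is
positive definite on all of $H^{p-1,q-1}(X)$. For $\beta\ne0$ in this space,
\[
H_t(h\beta,h\beta)=-\langle\beta,\beta\rangle_{\gamma_th^2}<0.
\]
Hence (A) holds, and $\beta\mapsto h\beta$ is an isomorphism from
$H^{p-1,q-1}(X)$ to $W$.

(B) This is Proposition \ref{p.index} with $Z=X$ and $F=E$.

(C) Let $Z=X\times\PP^1$, $F=E\boxtimes\cO_{\PP^1}(1)$, and
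$z=c_1(\cO_{\PP^1}(1))$. The bundle $F\langle th\rangle$ is nef, being a
quotient of the sum of two copies of the pullback of $E\langle th\rangle$.
Since $z^2=0$,
\[
s_\lambda(F\langle th\rangle)h^{m+1}
=\sum_j\sigma_j(th+z)^jh^{m+1}=h\gamma_t+z\gamma_t'.
\]
By \eqref{e.Kunneth} and Proposition \ref{p.index}, the form that this class
defines on $H^{p,q}(Z)=V\oplus zH^{p-1,q-1}(X)$ has index at most
$h^{p-1,q-1}(X)=\dim W$. Integrating over $\PP^1$, we get
\[
\langle\alpha+z\beta,\alpha+z\beta\rangle_{h\gamma_t+z\gamma_t'}
=H_t'(\alpha,\alpha)+2\re H_t(\alpha,h\beta).
\]
So the isomorphism $\alpha+z\beta\mapsto(\alpha,h\beta)$ identifies this form
with $B_t$, which proves (C).

The theorem now follows from Proposition \ref{p.mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take $m=0$ and $t=0$ in Theorem \ref{t.twist}. A class $\alpha\in H^{p,q}(X)$
is orthogonal to $W$ exactly when $\alpha\,s_\lambda(E)\,h$ pairs to zero with
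$H^{q-1,p-1}(X)$. By Poincar\'e duality, the orthogonal complement of $W$ is
therefore $P^{p,q}$. This gives (b) and (c). In particular,
$\langle-,-\rangle_{s_\lambda(E)}$ is nondegenerate, so the map in (a) is
injective. Its source and target have the same dimension, which proves (a).
\end{proof}

\end{document}
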